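\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{stmaryrd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\ord{{\rm ord}}
\def\lb{\llbracket}
\def\rb{\rrbracket}

\title{Formal groups and congruences over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine which power series are invariant differentials of formal group laws over an arbitrary commutative ring. The answer is a system of congruences of the same shape as Vlasenko's criterion of integrality~\cite{V}, without the three hypotheses of that criterion: the ring may have torsion, it need not carry a Frobenius endomorphism, and the dimension is arbitrary. For a commutative law over the ring of integers of any finite extension of $\Q_p$, we then express the characteristic polynomial of Frobenius as a $p$-adic limit and show that the rate of convergence is best possible.

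Both results come from replacing the Frobenius endomorphism by a sequence of maps that are only additive. Such maps exist on the $p$-adic completion of every ring. Earlier work is discussed at the end of the introduction.

\section{Introduction}\label{sec:intro}

Let $R$ be a commutative ring with $1$. A formal group law of dimension $d$ over $R$ is a column $F(x,y)\in R\lb x,y\rb^d$, in two sets of $d$ variables, which is associative and satisfies $F(x,0)=F(0,x)=x$. Its invariant differential is the column of $1$-forms
\[
\omega_F=\Bigl(\frac{\partial F}{\partial y}(x,0)\Bigr)^{-1}dx .
\]
It is preserved by the translations $x\mapsto F(y,x)$. If $R$ is torsion-free and $F$ is commutative, then $\omega_F=df$ and $F(x,y)=f^{-1}(f(x)+f(y))$ for a series $f$ over $R\otimes\Q$, the logarithm of $F$.

Theorem~1 of \cite{V} characterizes the differentials $\omega_F$ when $d=1$, the ring $R$ is torsion-free, and $R$ has an endomorphism $\sigma$ with $\sigma(r)\equiv r^p \bmod p$. The last hypothesis fails for every ramified ring of $p$-adic integers. We use the following substitute for $\sigma$.

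Fix a prime $p$. A sequence $(w_k)_{k\ge0}$ in $R$ is a \emph{ghost vector} if $w_k=\sum_{i\le k}p^ir_i^{p^{k-i}}$ for some $r_0,r_1,\ldots\in R$. By the theory of Witt vectors, the ghost vectors form a ring which is stable under the shift $(w_k)\mapsto(w_{k+1})$.

\begin{definition*}
A \emph{Frobenius system} on $R$ is a sequence of additive maps $\varphi_k:R\to R$, $k\ge0$, such that $\varphi_0$ is the identity and $(\varphi_k(r))_{k\ge0}$ is a ghost vector for every $r\in R$.
\end{definition*}

If $\sigma$ is a Frobenius endomorphism, then $\varphi_k=\sigma^k$ is a Frobenius system, by Dwork's lemma on ghost vectors. More generally, suppose that $R$ has a basis $\{\varepsilon_i\}$ over a subring with a Frobenius endomorphism $\sigma$, such as $\Z$ or $\Z_p$. Then one can take
\begin{equation}\label{basis}
\varphi_k\Bigl(\sum_i a_i\varepsilon_i\Bigr)=\sum_i\sigma^k(a_i)\,\varepsilon_i^{p^k}.
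\end{equation}
We show in Lemma~\ref{exist} that $\widehat R=\varprojlim R/p^NR$ has a Frobenius system for \emph{every} $R$. For each prime $p$, let $R_p$ be either $R$ or $\widehat R$, and fix a Frobenius system on $R_p$. In both cases $R_p/p^kR_p=R/p^kR$.

As in \cite{V}, put $\ell(n)=\min\{s\ge1:n<p^s\}$, and let $n*m=n+mp^{\ell(n)}$ be the concatenation of expansions in base $p$.

\begin{definition*}
The \emph{$p$-sequence} of a sequence $\{b_n;n\ge0\}$ in $R$ is the sequence in $R_p$ given by
\[
c_n=\sum(-1)^{s-1}\,b_{n_1}\varphi_{\ell(n_1)}\Bigl(b_{n_2}\varphi_{\ell(n_2)}\bigl(\cdots b_{n_{s-1}}\varphi_{\ell(n_{s-1})}(b_{n_s})\cdots\bigr)\Bigr).
\]
The sum is over all decompositions $n=n_1*\cdots*n_s$ with $n_1\ge0$ and $n_2,\ldots,n_s>0$.
\end{definition*}

For $\varphi_k=\sigma^k$ the brackets can be multiplied out, and we obtain the $p$-sequence of \cite{MV,V}.

\begin{theorem}\label{one}
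Let $R$ be any commutative ring and let $\omega=\sum_{n\ge0}b_nx^n\,dx$, with $b_n\in R$ and $b_0=1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\omega$ is the invariant differential of a commutative formal group law over $R$.
\item[(ii)] $\omega$ is the invariant differential of a formal group law over $R$, commutative or not.
\item[(iii)] For every prime $p$, the $p$-sequence of $\{b_n\}$ satisfies
\[
c_{mp^k-1}\in p^kR_p\quad\text{for all}\quad m>1,\ k\ge0 .
\]
\end{itemize}
\end{theorem}

In particular, the validity of (iii) does not depend on the Frobenius systems. Some such auxiliary choice is needed: we show in \S\ref{sec:nopoly} that $c_n$ cannot be replaced by $b_n$ plus a universal integral polynomial in $b_1,\ldots,b_{n-1}$.

Now let $d$ be arbitrary, and let $e_1,\ldots,e_d$ be the standard basis vectors. For a non-zero $n\in\Z_{\ge0}^d$ put $|n|=\sum n_j$ and
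\[
g(n)=\gcd(n_1,\ldots,n_d),\qquad \theta_n=\frac{d(x^n)}{g(n)}=\sum_j\frac{n_j}{g(n)}\,x^{n-e_j}dx_j .
\]
The invariant differential of a commutative law over any ring can be written uniquely as
\begin{equation}\label{shape}
\omega=\sum_n\beta_n\theta_n,\qquad \beta_n\in R^d,\quad \beta_{e_j}=e_j
\end{equation}
(see Section~\ref{sec:crit}). For $d=1$ we have $\beta_n=b_{n-1}$. Given a form \eqref{shape} and a prime $p$, define additive operators on $R_p^d$ by
\[
B_k(r_1,\ldots,r_d)=\sum_j\varphi_k(r_j)\,\beta_{p^ke_j},\qquad \cB(T)=\sum_{k\ge0}B_kT^k=1+B_1T+\cdots .
\]
The variable $T$ commutes with everything. For a multi-index $m$, define $c_{m,k}\in R_p^d$ by
\begin{equation}\label{cmk}
\sum_{k\ge0}c_{m,k}T^k=\cB(T)^{-1}\sum_{k\ge0}\beta_{p^km}T^k .
\end{equation}
Explicitly, $c_{m,k}=\sum(-1)^sB_{k_1}\cdots B_{k_s}(\beta_{p^{k_0}m})$, summed over $s\ge0$ and $k_0+\cdots+k_s=k$ with $k_0\ge0$ and $k_1,\ldots,k_s\ge1$. Call $m$ \emph{$p$-reduced} if $|m|>1$ and either $p\nmid g(m)$ or $m=pe_j$ for some $j$.

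\begin{theorem}\label{all}
Let $R$ be any commutative ring and let $\omega$ be a form \eqref{shape}. The following are equivalent.
\begin{itemize}
\item[(i)] $\omega$ is the invariant differential of a commutative formal group law of dimension $d$ over $R$.
\item[(ii)] There is $G(y,x)\in R\lb y,x\rb^d$ with $G(y,0)=y$ such that the substitution $x\mapsto G(y,x)$, with $y$ treated as a constant, preserves $\omega$.
\item[(iii)] For every prime $p$ one has $c_{m,k}\in p^kR_p^d$ for all $m$ and all $k\ge0$.
\end{itemize}
In \textup{(iii)} it suffices to take $m$ to be $p$-reduced.
\end{theorem}

No associativity is assumed in (ii). Applying the theorems to $R\otimes\Z_{(p)}$, where the conditions at all other primes are empty, gives a criterion of integrality.

\begin{corollary*}
Let $R$ be torsion-free and let $f=\sum_n\beta_nx^n/g(n)$, with $\beta_n$ as in \eqref{shape}. The law $f^{-1}(f(x)+f(y))$ has coefficients in $R\otimes\Z_{(p)}$ if and only if the congruences at $p$ in Theorem~\ref{all} hold. For $d=1$ one may use those of Theorem~\ref{one} instead.
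\end{corollary*}

The case $d=1$, $\varphi_k=\sigma^k$ is \cite[Theorem~1]{V}.

\bigskip

We turn to local invariants. Let $K$ be a finite extension of $\Q_p$, with ring of integers $\cO$ and residue field $\F_q$, $q=p^a$. Normalize $\ord_p(p)=1$, and let $\ord_p$ of a polynomial be the least valuation of its coefficients. Let $F$ be a commutative law of dimension $d$ over $\cO$, and let $M$ be the Cartier--Dieudonn\'e module of $p$-typical curves of its reduction $\overline F$. The space $M\otimes\Q$ has finite dimension $h$ over $W(\F_q)[1/p]$. If $\overline F$ has finite height, then $h$ is that height. Let $\chi\in\Z_p[T]$ be the characteristic polynomial of the Frobenius endomorphism $x\mapsto x^q$ on this space. It is monic of degree $h$, and its roots are non-zero and have positive valuation. When $h\ge1$, let $\kappa$ be the least of these valuations.

Choose a Frobenius system on $\cO$, for instance \eqref{basis} for a $\Z_p$-basis. The $B_k$ are then $\Z_p$-linear operators on $\cO^d$, that is, matrices of size $d[K:\Q_p]$. Put
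\[
\Delta(T)=\det\nolimits_{\Q_p}\Bigl(\sum_{k\ge0}\frac{B_k}{p^k}\,T^k\Bigr),\qquad \delta_n=\text{the coefficient of }T^{an}\text{ in }\Delta(T).
\]
Thus $\delta_n=0$ for $n<0$, and $\delta_n$ depends only on the terms of $F$ of degree at most $q^n$.

\begin{theorem}\label{local}
In this notation the following hold, for any dimension and any ramification.
\begin{itemize}
\item[(i)] $\displaystyle\sum_{n\ge0}\delta_nT^n=\frac{\chi(0)}{\chi(T)}\,U(T)$ with $U\in1+T\,\Z_p\lb T\rb$.
\item[(ii)] Let $n\ge h\ge1$ and $H_n=(\delta_{n-i-j})_{0\le i,j<h}$. Then $\ord_p\det H_n=-(n+1-h)\,\ord_p\chi(0)$. The polynomial
\[
\chi_n(T)=T^h-(1,T,\ldots,T^{h-1})\,H_n^{-1}\,(\delta_{n-h},\delta_{n-h-1},\ldots,\delta_{n-2h+1})^{t}
\]
is congruent to $\chi$ modulo the ideal $(T^{n+1},\chi)$ of $\Z_p[T]$. In particular,
\[
\ord_p(\chi_n-\chi)\ge\kappa\,(n+2-h).
\]
\item[(iii)] Suppose that $\overline F$ has finite height. There is a constant $C=C(F)$ such that, for every $n$, some commutative law over $\cO$ of the same height agrees with $F$ up to degree $q^n$ and has a characteristic polynomial $\chi'$ with
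\[
\ord_p(\chi'-\chi)\le\kappa\,n+C .
\]
If $d=1$, $q=p$ and $n\ge h$, then every monic polynomial of degree $h$ congruent to $\chi$ modulo $(T^{n+1},\chi)$ is the characteristic polynomial of a law that agrees with $F$ up to degree $p^n$.
\end{itemize}
\end{theorem}

So no formula in the terms of degree at most $q^n$ can improve on (ii) by more than a bounded number of digits. For $d=1$ and $q=p$ it cannot improve on (ii) at all. We do not determine the best constant $C$ in general.

When $d=1$ and $K=\Q_p$, we have $\delta_n=b_{p^n-1}/p^n$ and $\chi$ is an Eisenstein polynomial. For $n=kh+h-1$, part (ii) then gives $\chi$ modulo $p^{k+1}$. This is the precision which \cite[Theorem~2]{V} obtains from the same coefficients. Theorem~\ref{local} shows that the same precision holds over every totally ramified extension of $\Q_p$.

Theorems~\ref{one} and~\ref{all} are proved in Section~\ref{sec:crit}, and Theorem~\ref{local} in Section~\ref{sec:local}. Section~\ref{sec:appl} contains examples, a treatment of ramified rings with arbitrary residue field, and a congruence for numbers of points on curves.

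\bigskip

{\bf Relation to the existing literature.} The $p$-sequence for a Frobenius endomorphism is due to Mellit \cite{MV}. The criterion we extend was conjectured by Delaygue and proved by Vlasenko \cite{V}, using the functional equations of Honda \cite{Ho} and Hazewinkel \cite{H}. Matrix congruences that imply integrality in higher dimension, again for rings with a Frobenius endomorphism, appear in \cite{V2}.

There are classical criteria of another kind which need no Frobenius endomorphism. Hazewinkel's universal laws \cite{H} express Lazard's generators recursively through the logarithm, in any dimension. Cartier theory characterizes logarithms over a torsion-free ring by the existence of expansions $\mathbf F_pf=\sum_n f(r_nx^n)$; see \cite[\S3.2]{LL}. In these criteria each step divides by a power of $p$, and the quotient is raised to high powers in later steps. Our contribution is a closed formula, free of divisions and valid over all rings, together with the equivalence with condition (ii) in both theorems. Lemma~\ref{curves} is standard Cartier theory. For $\varphi_k=\sigma^k$, Lemma~\ref{linear} is the known expansion of curves by Hilbert operators, recalled in \cite[\S3.2]{LL}.

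For the system \eqref{basis} with a finite $\Z_p$-basis, the $B_k$ are coefficient matrices of the Weil restriction of $F$. Restriction of scalars was used to apply Honda's theory over ramified rings by Bondarko and Vostokov \cite{BV}, and by Demchenko, Gurevich and Xarles \cite{DGX}. Proposition~\ref{untwist} is close in spirit to \cite{BV}. The description of a Dieudonn\'e module up to isogeny by logarithms modulo bounded series, used in Section~\ref{sec:local}, is familiar from \cite{Ka}. We have not found the determinant formula or the optimality statement of Theorem~\ref{local} in the literature.

\section{A criterion for invariant differentials}\label{sec:crit}

We use Lazard's theorem in the following form (\cite{La}, \cite[Chapter~II]{H}). Let $L_N$ be the ring classifying commutative $d$-dimensional $N$-buds, that is, laws modulo terms of degree greater than $N$. Then $L_1=\Z$, and $L_{N+1}$ is a polynomial ring over $L_N$. Hence every bud extends to a law, and the ring $L$ of the universal law is torsion-free.

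The logarithm of the universal law has partial derivatives with coefficients in $L$. It therefore equals $\sum\beta_nx^n/g(n)$ with $\beta_n\in L^d$. Specializing gives \eqref{shape} over any ring. The $\beta_n$ are determined by $\omega$ because the integers $n_j/g(n)$ are coprime. In the same way we obtain the identity $F^*\omega_F=\omega_F(x)+\omega_F(y)$ for every commutative law.

\begin{lemma}\label{exist}
For every ring $R$, the completion $\widehat R$ has a Frobenius system.
\end{lemma}

\begin{proof}
Every abelian group has a $p$-basic subgroup \cite[\S32]{Fu}. For the additive group of $R$, this is a direct sum of cyclic groups $E=\bigoplus_i\Z\varepsilon_i\subset R$ with $E/p^NE\cong R/p^NR$ for all $N$. An integer that kills $\varepsilon_i$ also kills $\varepsilon_i^{p^k}$. So $\varepsilon_i\mapsto\varepsilon_i^{p^k}$ defines an additive map $E\to R$. It induces compatible endomorphisms of the groups $R/p^NR$, and hence an additive map $\varphi_k:\widehat R\to\widehat R$.

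For $y=\sum n_i\varepsilon_i\in E$, the sequence $(\varphi_k(y))_k$ is the ghost vector of the Witt vector $\sum n_i[\varepsilon_i]$. Any $r\in\widehat R$ is a sum $\sum_Np^Ny_N$ with $y_N\in E$. Let $\xi_N$ be such a Witt vector for $y_N$. Since $p$ is nilpotent in each $W_n(R/p^sR)$, the series $\sum p^N\xi_N$ converges in $W(\widehat R)=\varprojlim_{n,s}W_n(R/p^sR)$. Its ghost vector is $(\varphi_k(r))_k$.
\end{proof}

Let $F$ be a commutative law over $R$ with $\omega_F=\sum\beta_n\theta_n$. A \emph{curve} is an element $\gamma\in tR\lb t\rb^d$. Write
\[
\gamma^*\omega_F=\sum_{n\ge1}l_nt^{n-1}dt,\qquad \lambda(\gamma)=\sum_{k\ge0}l_{p^k}T^k\in R^d\lb T\rb,
\]
and let $\Gamma_F$ be the set of all the series $\lambda(\gamma)$.

\begin{lemma}\label{curves}
\begin{itemize}
\item[(a)] $\Gamma_F$ is an additive group. If $\lambda^{(i)}\in\Gamma_F$ for $i\ge0$, then $\sum_i(pT)^i\lambda^{(i)}\in\Gamma_F$.
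\item[(b)] An element of $\Gamma_F$ with constant term $0$ lies in $pT\,\Gamma_F$.
\item[(c)] If $\sum\lambda_kT^k\in\Gamma_F$ and $(w_k)$ is a ghost vector, then $\sum w_k\lambda_kT^k\in\Gamma_F$.
\item[(d)] $\sum_k\beta_{p^km}T^k\in\Gamma_F$ for every multi-index $m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\lambda$ is additive for the law $F$, and $\lambda(\gamma(t^p))=pT\lambda(\gamma)$. Any $F$-sum of curves $\gamma_i(t^{p^i})$ converges $t$-adically.

(b) By successive approximation, every curve $\gamma$ is an $F$-sum of curves $r_{n,j}t^ne_j$, with $n\ge1$ and $1\le j\le d$. Such a summand has $\lambda=0$ unless $n$ is a power of $p$, and $\lambda(rt^{p^i}e_j)=(pT)^i\lambda(rte_j)$. The constant term of $\lambda(\gamma)$ is the vector $(r_{1,j})_j$. If it vanishes, only terms with $i\ge1$ remain, and we apply (a).

(c) Recall the Frobenius operators on curves. The series $\gamma(t_1)+_F\cdots+_F\gamma(t_N)$ is a power series in the elementary symmetric functions of the $t_i$. Substituting $0,\ldots,0,(-1)^{N-1}t$ for these functions gives a curve $\mathbf F_N\gamma$, and
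\begin{equation}\label{frob}
(\mathbf F_N\gamma)^*\omega_F=\sum_{n\ge1}l_{Nn}t^{n-1}dt .
\end{equation}
Indeed, this is clear from the logarithm when the ring is torsion-free, and the general case is a specialization of the universal curve on the universal law.

Thus $\Gamma_F$ is stable under $(\lambda_k)\mapsto(\lambda_{k+1})$. The substitution $t\mapsto rt$ shows that it is stable under $(\lambda_k)\mapsto(r^{p^k}\lambda_k)$. For $w_k=\sum_{i\le k}p^ir_i^{p^{k-i}}$ we have
\[
\sum_kw_k\lambda_kT^k=\sum_i(pT)^i\sum_kr_i^{p^k}\lambda_{k+i}T^k,
\]
which lies in $\Gamma_F$ by (a).

(d) We may take $F$ to be the universal law, with logarithm $f$. Write the column $x$ as an $F$-sum of columns $r_{n,j}x^ne_j$, where $n$ now runs over multi-indices. For $v$ with $g(v)=1$, let $\gamma_v$ be the $F$-sum of the curves $r_{Nv,j}t^Ne_j$ over all $N$ and $j$. Then $f(x)=\sum_vf(\gamma_v(x^v))$. Comparing monomials gives $f(\gamma_v(t))=\sum_N\beta_{Nv}t^N/N$. If $m=g(m)v$, then by \eqref{frob} the curve $\mathbf F_{g(m)}\gamma_v$ has the required series.
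\end{proof}

The next lemma turns this non-linear description of $\Gamma_F$ into a linear one.

\begin{lemma}\label{linear}
Suppose that $R$ has a Frobenius system. Then $\lambda\in R^d\lb T\rb$ lies in $\Gamma_F$ if and only if, for every $k$, the coefficient of $T^k$ in $\cB(T)^{-1}\lambda$ lies in $p^kR^d$.
\end{lemma}

\begin{proof}
For $y\in R^d$, the series $\cB(T)y=\sum_j\sum_k\varphi_k(y_j)\beta_{p^ke_j}T^k$ lies in $\Gamma_F$ by Lemma~\ref{curves}. Its constant term is $y$. Since the $B_k$ are additive,
\[
\cB(T)\sum_i(pT)^iy_i=\sum_i(pT)^i\,\cB(T)y_i\in\Gamma_F
\]
for all $y_i\in R^d$. Conversely, let $\lambda\in\Gamma_F$ have constant term $y_0$. By Lemma~\ref{curves}(b), $\lambda=\cB(T)y_0+pT\lambda'$ with $\lambda'\in\Gamma_F$. Iterating, we get $\lambda=\cB(T)\sum_i(pT)^iy_i$.
\end{proof}

Applying the lemma over $\widehat R$, we obtain the following for every ring $R$:
\begin{equation}\label{first}
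\text{if }\ \sum\lambda_iT^i\in\Gamma_F\ \text{ and }\ \lambda_0=\cdots=\lambda_{k-1}=0,\ \text{ then }\ \lambda_k\in p^kR^d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{all}]
If (i) holds, then (ii) holds with $G=F$, and (iii) follows from Lemmas~\ref{curves}(d) and~\ref{linear} applied over $R_p$.

Now assume either (ii), or (iii) for $p$-reduced $m$. We construct a law degree by degree, starting from the additive law. Let $N\ge2$, and let $F$ be a commutative law with
\[
\eta:=\omega_F-\omega=\sum_{|n|\ge N}\epsilon_n\theta_n .
\]
For each prime $p$, a multi-index $n$ with $|n|=N$ can be written uniquely as $p^km$ with $m$ $p$-reduced. We claim that
\begin{equation}\label{claim}
\epsilon_n\in p^kR^d .
\end{equation}

Suppose first that (iii) holds. Since $|m|>1$, the difference $c_{m,k}-\beta_n$ depends only on the $\beta_{n'}$ with $|n'|<N$. So the elements $c_{m,k}$ of $\omega_F$ and of $\omega$ differ by $\epsilon_n$. Both lie in $p^kR_p^d$, which proves \eqref{claim}.

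Suppose next that (ii) holds. Invariance of $\omega$ at the origin gives $G(y,x)\equiv y+x$ modulo degree $2$. Choose $j$ such that $n_j/g(n)$ is prime to $p$. Note that $p^k\mid n_j$ and $N>p^k$. Over the ring
\[
S=R[y_1,\ldots,y_d]/(y_1,\ldots,y_d)^{N-p^k+1}
\]
consider the curve $\gamma(t)=G(y,te_j)-_FF(y,te_j)$. The substitution $G$ preserves $\omega$, and $F$ preserves $\omega_F$. Hence, with $y$ constant,
\[
\gamma^*\omega_F=G(y,te_j)^*\eta-(te_j)^*\eta .
\]
Give $t$, $dt$ and each $y_i$ degree $1$. The right side has no terms of degree less than $N$, and its part of degree $N$ is
\[
\sum_{|n'|=N}\epsilon_{n'}\frac{n'_j}{g(n')}\Bigl((y+te_j)^{n'-e_j}-(te_j)^{n'-e_j}\Bigr)dt .
\]
So the coefficient of $t^{i-1}dt$ vanishes in $S^d$ for $i<p^k$. By \eqref{first}, the coefficient of $t^{p^k-1}dt$ lies in $p^kS^d$. In it, the monomial $y^{n-p^ke_j}$ has coefficient
\[
\frac{n_j}{g(n)}\binom{n_j-1}{p^k-1}\epsilon_n .
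\]
The binomial coefficient is $1$ modulo $p$ by Lucas' theorem. As $S$ is free over $R$ on the monomials of degree at most $N-p^k$, we obtain \eqref{claim} again.

Put $\nu(n)=p$ if $n=p^se_j$ for some prime $p$, and $\nu(n)=1$ otherwise. The product over all primes of the moduli $p^k$ in \eqref{claim} is $g(n)/\nu(n)$. Hence $\epsilon_n=(g(n)/\nu(n))\,r_n$ for some $r_n\in R^d$. The series
\[
F(x,y)+\sum_{|n|=N}r_n\,\frac{(x+y)^n-x^n-y^n}{\nu(n)}
\]
is a commutative $N$-bud, because we have added a symmetric $2$-cocycle of degree $N$. Extend it to a commutative law $F'$. Then
\[
\omega_{F'}=\omega_F-\sum_{|n|=N}r_n\frac{g(n)}{\nu(n)}\theta_n+(\text{terms with }|n|>N).
\]
So $\omega_{F'}$ agrees with $\omega$ for $|n|\le N$, and $F'$ agrees with $F$ in degrees less than $N$. The laws obtained in this way converge to a commutative law with invariant differential $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
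Conditions (i) and (ii) are equivalent by Theorem~\ref{all}, since we can take for $G$ any formal group law with differential $\omega$.

Assume (i), and work over $R_p$. Let $E_n$ be the operator $r\mapsto b_n\varphi_{\ell(n)}(r)$, and put $C_n=\sum(-1)^{s-1}E_{n_1}\cdots E_{n_s}$, summed over the same decompositions as in the definition of $c_n$. Separating the last block gives
\begin{equation}\label{rec}
c_n=b_n-\sum_{n=n'*n'',\ n''>0}C_{n'}(b_{n''}),\qquad C_n=E_n-\sum_{n=n'*n'',\ n''>0}C_{n'}E_{n''}.
\end{equation}
For $i\ge1$ we have $E_{p^i-1}=B_i$, and all digits of $p^i-1$ equal $p-1$. Therefore
\[
\cB(T)^{-1}=1-\sum_{i\ge1}C_{p^i-1}T^i .
\]

We prove by induction on $n$ that, whenever $n=mp^k-1$ with $m>1$, both $c_n$ and the image of $C_n$ lie in $p^kR_p$. We may assume $k\ge1$. The decompositions $n=n'*n''$ with $\ell(n')\le k$ are those with $n'=p^i-1$ and $n''=mp^{k-i}-1$, for $1\le i\le k$. In every other decomposition $n'=m'p^k-1<n$ with $m'>1$, so by induction its term in \eqref{rec} vanishes modulo $p^k$.

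Put $\ell=\ell(m-1)$, so that $\ell(mp^i-1)=i+\ell$ for all $i\ge0$. It follows that, modulo $p^k$, the elements $c_n$ and $C_n(r)$ are the coefficients of $T^k$ in
\[
\cB(T)^{-1}\sum_ib_{mp^i-1}T^i\qquad\text{and}\qquad\cB(T)^{-1}\sum_i\varphi_{i+\ell}(r)\,b_{mp^i-1}T^i
\]
respectively. Both sums lie in $\Gamma_F$ by Lemma~\ref{curves}(c),(d), since $(\varphi_{i+\ell}(r))_i$ is a ghost vector. Lemma~\ref{linear} completes the induction and proves (iii).

Conversely, assume (iii). The difference $c_n-b_n$ depends only on $b_0,\ldots,b_{n-1}$, and we have just shown that (iii) holds for every commutative law. So \eqref{claim} follows as before, and the construction in the previous proof gives (i).
\end{proof}

We record a consequence for later use. Let $R=R_p$ be a $\Z_{(p)}$-algebra. The passage from the $\beta_n$ to the $c_{m,k}$ with $m$ $p$-reduced is triangular. So these $c_{m,k}\in p^kR^d$ can be \emph{prescribed arbitrarily}, and the resulting form is the invariant differential of a commutative law.

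\section{Computing the characteristic polynomial of Frobenius}\label{sec:local}

We use the following facts from Cartier theory (\cite{H,Z}). Over a $\Z_{(p)}$-algebra there is a functorial projector from curves onto $p$-typical curves. Over a torsion-free ring, it deletes from $f(\gamma(t))$ the terms whose exponents are not powers of $p$. The $p$-typical curves carry the operators $\mathbf F=\mathbf F_p$ and $V:\gamma(t)\mapsto\gamma(t^p)$. They also carry an action of Witt vectors, given by the construction in Lemma~\ref{curves}(c). Over $\F_q$, the operator $V$ is $\sigma^{-1}$-linear, where $\sigma$ is the Frobenius of $W=W(\F_q)$. The endomorphism $x\mapsto x^q$ acts as $V^a$, and the height is finite exactly when $M/pM$ is finite.

Put $\Lambda=\Z_p\lb T\rb$ and $\cP=\cO^d\lb T\rb$. This is a free $\Lambda$-module of rank $r=d[K:\Q_p]$.

\begin{proof}[Proof of Theorem~\ref{local}]
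(i) Let $\cC$ be the group of $p$-typical curves of $F$. Identify a curve with $f(\gamma)=\sum\mu_kt^{p^k}$ with the series $\sum\mu_kT^k=\lambda(\gamma)(T/p)$. Then $V$ acts as $T$, and Lemma~\ref{linear} says that
\[
\cC=\cB(T/p)\,\cP .
\]
The reduction map $\cC\to M$ is $\Lambda$-linear. It is surjective, since we can lift a curve and apply the projector. Let $\cC'$ be its kernel. We claim that, for some $s$,
\begin{equation}\label{sandwich}
p^s\cC'\subset p\cP\subset\cC' .
\end{equation}
Let $e$ be the ramification index of $K$. If $\gamma$ vanishes modulo the maximal ideal, then the coefficients of $f(\gamma)$ have valuation at least $\min_{N\ge1}(N/e-\log_pN)$. This gives the first inclusion. For the second, note that $f_1(x)=f(px)/p$ has coefficients in $\cO$ and linear part $x$. So for $z\in p\,t\,\cO\lb t\rb^d$, the curve $f^{-1}(z)=p\,f_1^{-1}(z/p)$ is integral and divisible by $p$.

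By \eqref{sandwich}, the operator $u=p\,\cB(T/p)^{-1}$ maps $\cP$ into itself. Moreover $\cB(T/p)$ induces an isomorphism $\cP/u\cP\cong\cC/p\cP$, and so
\[
M\otimes\Q\cong(\cP/u\cP)\otimes\Q,
\]
with $V$ corresponding to $T$. The series $\det u\in\Lambda$ has constant term $p^r$. By Weierstrass preparation, $\Lambda\otimes\Q$ is a principal ideal domain whose non-zero ideals are generated by distinguished polynomials. The theory of elementary divisors now shows that $M\otimes\Q$ has finite dimension and that
\[
\det u=p^\mu\cdot(\text{a unit of }\Lambda)\cdot\widetilde\chi(T)
\]
for some $\mu\ge0$. Here $\widetilde\chi$ is the characteristic polynomial of $V$ on $M\otimes\Q$ over $\Q_p$. It is distinguished, and $\widetilde\chi(0)\ne0$.

After extending scalars from $\Q_p$ to $W[1/p]$, the space $M\otimes\Q$ splits into $a$ summands which $V$ permutes cyclically. One of them is $M\otimes\Q$ with its own structure of a $W[1/p]$-space. Hence $\widetilde\chi(T)=\chi(T^a)$. Since $\Delta=p^r/\det u$ has constant term $1$, we obtain
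\[
\chi(T^a)\,\Delta(T)\in\chi(0)\,(1+T\Lambda).
\]
Keeping only the exponents divisible by $a$ gives (i).

\medskip

(ii) Identify $\cA=\Lambda/\chi\Lambda=\Z_p[T]/(\chi)$ with the polynomials of degree less than $h$. Let $\tau:\cA\otimes\Q\to\Q_p$ be the coefficient of $T^{h-1}$. The form $\tau(yz)$ is unimodular on $\cA$, because its matrix in the basis $1,\ldots,T^{h-1}$ is triangular with ones on the antidiagonal. Write $[T^m]$ for the coefficient of $T^m$ in a power series. For a polynomial $\rho$ of degree less than $h$ and for $m\ge0$,
\begin{equation}\label{res}
[T^m]\,(\rho/\chi)=-\tau(\rho\,T^{-m-1}),
\end{equation}
where $T$ is inverted in $\cA\otimes\Q$. For separable $\chi$ this follows from partial fractions and the identity $\tau(y)=\sum_{\chi(\alpha)=0}y(\alpha)/\frac{d\chi}{dT}(\alpha)$. The general case follows by continuity.

Define $\Theta:\cA\otimes\Q\to\Q_p^h$ by
\[
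\Theta(\epsilon)=\bigl([T^{n-i}]\,(\epsilon\,U/\chi)\bigr)_{0\le i<h}\qquad(\deg\epsilon<h).
\]
By (i), its matrix is $H_n/\chi(0)$. We claim that $\Theta$ maps $T^{n+1}\cA$ isomorphically onto $\Z_p^h$.

Let $\epsilon$ represent $T^{n+1}y$, with $y\in\cA$. Since $T^h\cA\subset p\cA$, the polynomial $\epsilon$ is divisible by $p$. So Weierstrass division gives $\epsilon U=Q\chi+\rho$ with $Q\in p\Lambda$ and $\deg\rho<h$. By \eqref{res},
\[
\Theta(\epsilon)_i=[T^{n-i}]\,Q-\tau(yUT^i)\equiv-\tau(yUT^i)\mod p .
\]
As $U$ is a unit and $\tau$ is unimodular, the map $y\mapsto\Theta(T^{n+1}y)$ is integral and invertible modulo $p$. This proves the claim. Multiplication by $T$ on $\cA$ has determinant $\pm\chi(0)$. Therefore $\ord_p\det\Theta=-(n+1)\ord_p\chi(0)$, which gives the formula for $\det H_n$.

By construction, $\chi_n$ is monic of degree $h$, and the coefficients of $T^{n-h+1},\ldots,T^n$ in $\chi_nU/\chi$ vanish. Thus $\Theta(\chi_n-\chi)=-([T^{n-i}]\,U)_i\in\Z_p^h$. By the claim, $\chi_n-\chi\in T^{n+1}\cA$.

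Finally, rescale $T$ by an element of valuation $\kappa$. This turns $\chi$ into a multiple of a monic integral polynomial. It follows that the remainder of $T^N$ modulo $\chi$ satisfies
\begin{equation}\label{rem}
\ord_p(T^N\bmod\chi)\ge\kappa\,(N-h+1),
\end{equation}
which gives the last assertion of (ii).

\medskip

(iii) By Lazard's theorem, a law over $\F_q$ that agrees with $\overline F$ up to some degree lifts to a law over $\cO$ that agrees with $F$ up to that degree. So the statement depends only on $\overline F$. We may therefore replace $F$ by a lift of $\overline F$ to $W$, and take $\varphi_k=\sigma^k$.

Now $\cC'=p\cP$, because $f_1$ is integral and $p$ generates the maximal ideal. Hence $M\cong\cP/u\cP$, and finite height means that $\det u=U_0\widetilde\chi$ with $U_0\in\Lambda^\times$. Taking $m=pe_j$ in \eqref{cmk} shows that
\[
u=p-\sum_{s\ge1}v_s\sigma^sT^s,
\]
where $v_s$ is the $d\times d$ matrix over $W$ with columns $c_{pe_j,s-1}/p^{s-1}$. By the remark at the end of Section~\ref{sec:crit}, we can change the $v_s$ with $s\ge N$ at will, without changing the terms of the law of degree less than $p^N$.

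Let $\alpha$ be a root of $\widetilde\chi$ of valuation $\kappa/a$. The matrix $u^{-1}$ has a pole at $\alpha$, since $\det u$ vanishes there. The operators $E\sigma^j$, where $E$ is a $d\times d$ matrix over $W$ and $0\le j<a$, span ${\rm End}_{\Z_p}(W^d)\otimes\Q$. So for some $E$ and $j$ the series
\[
w={\rm tr}\bigl({\rm adj}(u)\,E\sigma^j\bigr)\in\Lambda
\]
vanishes at $\alpha$ to an order $i$ smaller than the multiplicity of $\alpha$ in $\widetilde\chi$. Fix such $E$ and $j$.

For $N\equiv j\bmod a$ with $N>ah$, consider the law with $u'=u+E\sigma^NT^N$. We have
\[
\det u'=\det u+T^Nw+T^{2N}w'\qquad(w'\in\Lambda).
\]
So $\det u'$ has the same Weierstrass degree as $\det u$. The new law therefore has height $h$, and $\det u'=U_1\,\chi'(T^a)$ with $U_1\in\Lambda^\times$.

For $y\in\widetilde\cA=\Lambda/\widetilde\chi\Lambda$, let $\ord(y)$ be the largest $s$ such that $y\in p^s\widetilde\cA$. The class of $\chi'(T^a)$ is represented by $\chi'(T^a)-\chi(T^a)$, which has degree less than $ah$. As $U_1$ is a unit,
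\[
\ord_p(\chi'-\chi)=\ord(T^Nw+T^{2N}w').
\]
The $i$th Taylor coefficient at $\alpha$ is a well-defined linear functional on $\widetilde\cA$ with integral values. It sends $T^Nw$ to $\alpha^N$ times a non-zero constant. Hence $\ord(T^Nw)\le N\kappa/a+C_1$, with $C_1$ independent of $N$. On the other hand, \eqref{rem} for $\widetilde\chi$ gives $\ord(T^{2N}w')\ge(2N-ah+1)\kappa/a$. So for large $N$,
\[
\ord_p(\chi'-\chi)\le N\kappa/a+C_1 .
\]
For large $n$, choose $N\equiv j\bmod a$ with $an<N\le an+a$. For the finitely many remaining $n$, take one fixed large $N$. This proves the first assertion.

Now let $d=a=1$, so that $u=U_0\chi$. Let $\chi'=(1+z)\chi+T^{n+1}y$ be monic of degree $h\le n$, with $y,z\in\Z_p[T]$. Then $\chi'\equiv\chi\equiv T^h\bmod p$, which forces $p\mid z(0)$. So $1+z$ is a unit of $\Lambda$. The series $u'=U_0\chi'/(1+z)$ is congruent to $u$ modulo $T^{n+1}$, and it defines the required law.
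\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{The need for an auxiliary structure}\label{sec:nopoly}

One might hope for a version of Theorem~\ref{one} in which $c_n-b_n$ is a universal polynomial in $b_1,\ldots,b_{n-1}$ with integer coefficients. This fails for $n=p^3-1$.

Consider Hazewinkel's $p$-typical law over $R=\Z[v_1,v_2]$, with $v_s=0$ for $s>2$ \cite{H}. Its only non-zero coefficients $b_n$ with $0<n<p^3$ are
\[
b_{p-1}=v_1,\qquad b_{p^2-1}=pv_2+v_1^{p+1},\qquad b_{p^3-1}=p\,v_1v_2^p+v_1^{p^2}b_{p^2-1}.
\]
An integral polynomial in the first two lies in $\Z[v_1,pv_2]$, so its coefficient of $v_1v_2^p$ is divisible by $p^2$. It cannot be congruent to $b_{p^3-1}$ modulo $p^2$.

\subsection{Ramified discrete valuation rings}

Let $p$ be odd and let $\cO=\Z_p[\varpi]$, with $\varpi^2=p$. Consider the Lubin--Tate law with logarithm $\sum_k\varpi^{-k}x^{p^k}$, which has height $2$. Here $b_{p^k-1}=\varpi^k$ is a geometric progression. The determinants in the height two formula of \cite[Theorem~2]{V}, read with $\sigma={\rm id}$, are therefore all zero.

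Use instead the system \eqref{basis} for the basis $1,\varpi$. Then
\[
\cB(T/p)(1)=\frac{1+\varpi T/p}{1-T^2/p},\qquad \cB(T/p)(\varpi)=\sum_k\varpi^{p^k-k}T^k=s_0(T)+\varpi s_1(T),
\]
with $s_0\in pT\Lambda$ and $s_1\in1+T\Lambda$. Hence $\Delta=(s_1-Ts_0/p)/(1-T^2/p)$, and Theorem~\ref{local} gives $\chi=T^2-p$.

Theorem~\ref{local} requires a finite residue field. In general one can pass explicitly to an unramified law with the same reduction. Let $\cO_0$ be a complete absolutely unramified discrete valuation ring of characteristic $0$ and residue characteristic $p$, with a Frobenius endomorphism $\sigma$. Let $\cO=\cO_0[\varpi]$, where $\varpi$ is a root of an Eisenstein polynomial of degree $e$. Use the system \eqref{basis} for the basis $1,\varpi,\ldots,\varpi^{e-1}$, and let ${\rm pr}:\cO\to\cO_0$ be the coordinate of $1$ in this basis.

\begin{proposition}\label{untwist}
Let $F$ be a commutative law over $\cO$, with elements $c_{m,k}$. Let $F^\circ$ be the law over $\cO_0$ with $c^\circ_{pe_j,k}={\rm pr}(c_{pe_j,k})$, and with $c^\circ_{m,k}=0$ for all other $p$-reduced $m$. Then $F$ and $F^\circ$ have isomorphic reductions.
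\end{proposition}

\begin{proof}
The law $F^\circ$ exists by the remark at the end of Section~\ref{sec:crit}. Let $\xi(y)\in W(\cO)$ be the Witt vector with ghost vector $(\varphi_k(y))_k$, and let $\gamma_j$ be the $p$-typical part of the curve $te_j$. The $\gamma_j$ form a $V$-basis, and $\lambda(\mathbf F\gamma_j)=\sum_k\beta_{p^{k+1}e_j}T^k$. So \eqref{cmk} for $m=pe_j$ reads
\[
\mathbf F\gamma_j=\sum_{k\ge0}\sum_iV^k\,\xi(y_{k,j,i})\,\gamma_i,\qquad (y_{k,j,i})_i=c_{pe_j,k}/p^k .
\]
The same equations hold for $F^\circ$, with ${\rm pr}(y_{k,j,i})$ in place of $y_{k,j,i}$.

For $y_i\in\cO_0$ we have $\xi(\sum y_i\varpi^i)=\sum\xi(y_i)[\varpi]^i$. Hence $\xi(y)$ and $\xi({\rm pr}\,y)$ have the same image in the Witt vectors of the residue field. The Cartier modules of the two reductions thus have $V$-bases with the same structure equations. By Cartier's theorem \cite{Z}, these equations determine a formal group up to isomorphism.
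\end{proof}

For $d=1$, the coefficients of $F^\circ$ are given by
\[
b^\circ_{p^k-1}=\sum_{s=1}^k{\rm pr}(c_{p^s-1})\,\sigma^s(b^\circ_{p^{k-s}-1}).
\]
Theorem~2 of \cite{V}, applied to $F^\circ$, then computes the height and a Honda type of the reduction of $F$, for any ramification and any residue field.

\subsection{Counting points}

Let $\cO$ be as in Theorem~\ref{local}, and let $F$ be the formal group law of an abelian scheme of relative dimension $d$ over $\cO$, in any coordinates. Let $\alpha_1,\ldots,\alpha_{2d}$ be the Frobenius eigenvalues of the special fibre. Put $D(T)=\sum\delta_nT^n$, and define $t_n$ by $TD'/D=\sum_{n\ge1}t_nT^n$.

\begin{proposition}
For every $n\ge1$ one has $\sum_i\alpha_i^n\equiv q^nt_n\bmod q^n\Z_p$. In particular, if the abelian scheme is the Jacobian of a smooth projective curve $Y$ over $\cO$, then
\[
\#Y(\F_{q^n})\equiv1-q^nt_n\mod q^n .
\]
\end{proposition}

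\begin{proof}
The roots of $\chi$ are the $\alpha_i$ of positive valuation. The logarithmic derivative of Theorem~\ref{local}(i) gives $t_n\equiv\sum_{\chi(\alpha)=0}\alpha^{-n}\bmod\Z_p$. The remaining $\alpha_i$ are units, so $t_n\equiv\sum_i\alpha_i^{-n}\bmod\Z_p$. Multiply by $q^n$, and use the fact that $\alpha\mapsto q/\alpha$ permutes the $\alpha_i$. The second assertion follows from $\#Y(\F_{q^n})=q^n+1-\sum_i\alpha_i^n$.
\end{proof}

For $K=\Q_p$ and $n=1$ we have $pt_1={\rm tr}\,B_1$, and this is Manin's congruence for the trace of the Hasse--Witt matrix \cite{Ma}. By the Weil bound, the proposition determines $\sum_i\alpha_i^n$ exactly as soon as $q^n>16d^2$.

\end{document}
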